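\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\dom}{dom}

\newcommand{\UU}{\mathbb U}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\GG}{\mathcal G}
\newcommand{\IGI}{\mathbf{IGI}_T}
\newcommand{\FCG}{\mathbf{FCGpd}_T}

\title{The groupoid-cover correspondence in coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
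Haykazyan and Moosa proved that Hrushovski's correspondence between internal generalised imaginary sorts and finitely faithful definable connected groupoids is an equivalence of categories.
A short self-contained proof is given here.
A cover is described by an atlas, its groupoid consists of the transition maps, and a morphism of groupoids is a function between covers written in coordinates.
The same argument yields the uniform version, for $1$-analysable covers with independent fibres.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
A definable set $S$ is {\em internal} to a structure $\UU$ if, once enough parameters are named, it can be identified with a definable set in $\UU$.
Usually no identification is preferred.
The solutions of $x'=x$ in a differentially closed field, for instance, are identified with the constants by choosing a nonzero solution, and two choices differ by a scalar.
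This ambiguity is measured by the liaison group of Zilber and Poizat.
Hrushovski~\cite{hrushovski} showed that when $\UU$ is stably embedded the ambiguity can be recorded inside $\UU$, without parameters, by a definable connected groupoid, and that $S$ can be rebuilt from that groupoid.

Haykazyan and Moosa~\cite{hm} observed that the groupoids which occur are exactly the {\em finitely faithful} ones.
They defined morphisms on both sides and proved, as their main theorem, that the two constructions give an equivalence of categories.
Their proof starts from Hrushovski's cover with two new sorts, eliminates one sort, and recovers finiteness of the language by a definability argument.
It then checks separately that each side is a category and that each construction is a functor, and builds two natural isomorphisms.
Along the way saturation has to be established several times, by diagram chases.
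They also relativise the constructions to definable families, leaving the resulting equivalence for the reader to verify.

We give a shorter proof of both equivalences.
Equip each cover with an {\em atlas} $\Phi$, a $0$-definable family of identifications of sets in $\UU$ with $S$.
Then $\Phi\Phi^{-1}$ is the liaison group $H$ and $\Phi^{-1}\Phi$ is the groupoid.
An arbitrary function $g:S_1\to S_2$ between two covers can be written in coordinates as $[g]=\Phi_2^{-1}g\Phi_1$.
The main point is that ``$g$ is a morphism of covers'' and ``$[g]$ is a morphism of groupoids'' are both equivalent to one condition: $[g]$ is $0$-definable and $H_2g=gH_1$.
The category axioms, functoriality and the equivalence all follow from this, in Section~\ref{section-functorial}.
A second simplification, in Section~\ref{section-atlas}, is that the cover attached to a groupoid can be written down directly with one new sort and one new relation.
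Families are treated in Section~\ref{section-uniformity}.
No result of~\cite{hm} or~\cite{hrushovski} is assumed; apart from generalities on saturated models, we quote only the standard characterisations of stable embeddedness.

The ingredients have the following sources.
The theorems, the two categories, and the formulas for the functors on morphisms are those of~\cite{hm}.
Our charts are the arrows into the extra object of Hrushovski's groupoid, and the idea of building a cover by duplicating an object is his, as is the remark that this cover is interpretable with parameters.
Obtaining the objects of the groupoid as a definable quotient is standard; see Kamensky~\cite[\S2]{kamensky} and Meretzky~\cite[\S7]{meretzky}.
The single relation adapts Wielandt's observation~\cite{wielandt} that a permutation group with a base of size $n$ is determined by its orbits on $(n+1)$-tuples.
The closest later work that we know of is~\cite[\S2]{kamensky}, which describes the definable sets of a cover as sets acted on by the groupoid, and makes the correspondence functorial for different morphisms, namely stable interpretations and cospans of groupoids.

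\bigskip
\section{Preliminaries on covers}
\label{section-covers}

\noindent
This section fixes conventions and records what we need about stable embeddedness.

Let $T$ be a complete multi-sorted $L$-theory that eliminates imaginaries.
We regard quotients and finite disjoint unions of $0$-definable sets as $0$-definable sets.
The unqualified word {\em definable} allows parameters.
A {\em $0$-definable family} is a set of relations $\{F_c:c\in D\}$ with $F$ and $D$ both $0$-definable; the parametrisation is not part of the data.
Functions are identified with their graphs, so an automorphism $\sigma$ carries $f$ to $\sigma f\sigma^{-1}$.

We make the usual monster model conventions.
Fix an uncountable $\kappa=\kappa^{<\kappa}$ larger than all languages considered.
{\em Small} means of size less than $\kappa$, and {\em saturated} means $\kappa$-saturated and of size at most $\kappa$.
Elementarily equivalent saturated structures are isomorphic, and a structure definable over a small set in a saturated structure is saturated.
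Fix a saturated $\UU\models T$.
Expansions may have new sorts, and sorts are nonempty.

\begin{fact}[{Chatzidakis and Hrushovski~\cite[Appendix]{ch}}]
\label{se}
For a saturated expansion $\VV$ of a saturated structure $\UU$, the following are equivalent.
\begin{itemize}
\item[(i)] Every automorphism of $\UU$ extends to $\VV$.
\item[(ii)] Every relation on the sorts of $\UU$ that is definable (respectively $0$-definable) in $\VV$ is definable (respectively $0$-definable) in $\UU$.
\end{itemize}
If they hold, then for each $y\in\VV^{\eq}$ there is a small $B\subseteq\UU$ such that all realisations of $\tp(y/B)$ are conjugate under $\Aut(\VV/\UU)$.
\end{fact}

Such a $\VV$ is called a {\em cover} of $\UU$.
Any saturated expansion of $\UU$ that is elementarily equivalent to a cover $\VV$ is isomorphic to it over $\UU$: take any isomorphism onto $\VV$ and correct it using~(i).
So it makes no difference whether one speaks of covers or of their theories.

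\begin{lemma}
\label{descent}
Let $\VV$ be a cover of $\UU$.
\begin{itemize}
\item[(a)] A $0$-definable set $Y$ in $\VV^{\eq}$ that is fixed pointwise by $\Aut(\VV/\UU)$ is in $0$-definable bijection with a $0$-definable set in $\UU$.
\item[(b)] A family of relations on $\UU$ that is $0$-definable in $\VV$ is $0$-definable in $\UU$.
\end{itemize}
\end{lemma}

\begin{proof}
By the last clause of Fact~\ref{se}, $Y\subseteq\dcl(\UU)$.
By compactness, $Y$ is the image of a $0$-definable set in $\UU$ under a $0$-definable map.
The kernel of this map is $0$-definable in $\UU$ by~(ii), and eliminating it gives~(a).
For~(b), apply~(a) to the set of codes of members of the family, and then apply~(ii).
\end{proof}

\bigskip
\section{Atlases and definable groupoids}
\label{section-atlas}

\noindent
Here we show that every internal cover of the relevant kind has an atlas, and that every finitely faithful groupoid comes from one.
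We begin by recalling the objects on the two sides.

\begin{definition}[Hrushovski~\cite{hrushovski}]
An {\em internal generalised imaginary sort} is a cover $\VV$ of $\UU$ with one new sort $S$, such that $S$ is in definable bijection with a definable set in $\UU$, and the language is {\em finitely generated} over $L$: every formula is equivalent in $\VV$ to one that uses only $L$ and a fixed finite set of new symbols.
We write $H:=\Aut(\VV/\UU)$, and view $H$ as a group of permutations of $S$.
\end{definition}

\begin{definition}[\cite{hrushovski,hm}]
A {\em $0$-definable groupoid} in $\UU$ consists of a $0$-definable surjection $O\to I$ of nonempty sets, whose fibres $O_i$ are the {\em objects}, and a $0$-definable family $\GG$ of bijections between objects, the {\em arrows}, which contains the identities and is closed under composition and inverses.
We write $\GG(i,j)$ for the set of arrows $O_i\to O_j$.
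The groupoid is {\em connected} if no $\GG(i,j)$ is empty.
A {\em base} of $O_i$ is a finite tuple from $O_i$ whose pointwise stabiliser in $\GG(i,i)$ is trivial, and $\GG$ is {\em finitely faithful} if every object has a base.
\end{definition}

For sets of functions $\mathcal A$ and $\mathcal B$, we write $\mathcal A\mathcal B$ for the set of composites $\alpha\beta$ such that $\alpha\in\mathcal A$, $\beta\in\mathcal B$, and the codomain of $\beta$ is the domain of $\alpha$.
For a set of bijections, $\mathcal A^{-1}$ is the set of inverses.

\begin{definition}
An {\em atlas} for an internal generalised imaginary sort $\VV$ consists of a $0$-definable surjection $O\to I$ of nonempty sets in $\UU$, and a $0$-definable family $\Phi$ in $\VV$ of bijections $O_i\to S$, called {\em charts}, such that $\Phi\Phi^{-1}\subseteq H$ and the set $\Phi_i$ of charts with domain $O_i$ is nonempty for every $i$.
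\end{definition}

An element $\tau\in H$ carries a chart $\varphi$ to $\tau\varphi$, which is again a chart as $\Phi$ is $0$-definable.
Hence $\Phi_i=H\varphi$ for every $\varphi\in\Phi_i$, and so
\begin{equation}
\label{atlas}
H\Phi=\Phi,\qquad \Phi\Phi^{-1}=H.
\end{equation}

\begin{proposition}[after Hrushovski]
\label{groupoid}
Every internal generalised imaginary sort has an atlas.
For any atlas $\Phi$, the set of transition maps $\GG:=\Phi^{-1}\Phi$ is a $0$-definable finitely faithful connected groupoid in $\UU$.
\end{proposition}

\begin{proof}
Take a bijection witnessing internality and let its parameters vary.
This gives a nonempty $0$-definable family of bijections onto $S$ from subsets of a fixed product of sorts of $\UU$.
Call members $\varphi,\psi$ equivalent if they have the same domain and $\varphi\psi^{-1}\in H$.
This equivalence relation is $0$-definable, since a permutation of $S$ lies in $H$ just when, together with $\id_\UU$, it preserves the finitely many generating symbols.
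Each class is fixed by $H$, since $\tau\varphi$ is equivalent to $\varphi$ for $\tau\in H$.
By Lemma~\ref{descent}(a) we may index the classes by a $0$-definable set $I$ in $\UU$.
Let $O_i$ be the common domain of the maps in class $i$, tagged by $i$ to make the $O_i$ disjoint.
Then $O\to I$ is $0$-definable in $\UU$ by Fact~\ref{se}(ii), and we have an atlas.

Now let $\Phi$ be any atlas.
By Lemma~\ref{descent}(b), $\GG$ is $0$-definable in $\UU$.
It is a connected groupoid because
\begin{equation}
\label{arrows}
\GG(i,j)=\psi^{-1}H\varphi\qquad\text{for all }\varphi\in\Phi_i,\ \psi\in\Phi_j.
\end{equation}
A chart $\varphi\in\Phi_i$ is defined over $\UU$ and a finite tuple $s$ from $S$.
If $\tau\in H$ fixes $s$ then $\tau\varphi=\varphi$, so $\tau=\id$.
By~\eqref{arrows}, $\varphi^{-1}(s)$ is a base of $O_i$.
\end{proof}

\begin{proposition}[after Hrushovski, Haykazyan and Moosa]
\label{cover}
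Every $0$-definable finitely faithful connected groupoid $\GG$ in $\UU$ equals $\Phi^{-1}\Phi$ for an atlas $\Phi$ of some internal generalised imaginary sort.
\end{proposition}

\begin{proof}
Fix $j\in I$ and a bijection $\theta:O_j\to S$ onto a new set, and put $\Phi:=\theta\GG$.
Then $\Phi^{-1}\Phi=\GG$, $\Phi\Phi^{-1}=\Phi_j\theta^{-1}$, and $\varphi\GG=\Phi$ for every $\varphi\in\Phi$.
Arrows carry bases to bases, so for some $n\geq1$ every object has a base of length $n$.
Set
\begin{equation}
\label{relation}
R:=\big\{(x,\varphi(x)):\varphi\in\Phi,\ x\in\dom(\varphi)^{n+1}\big\}\subseteq O^{n+1}\times S^{n+1}
\end{equation}
and $\VV:=(\UU,S,R)$.
Via $\theta$ this structure is definable in $\UU$ over $j$, so it is saturated.

If $b$ is a base of $O_i$ of length $n$, then two members of $\Phi_i$ that agree on $b$ are equal.
So $R(b,x,\varphi(b),y)$ defines the graph of $\varphi$ for each $\varphi\in\Phi_i$.
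Thus $\Phi$ is the family of nonempty sets defined by $R(b,x,s,y)$, as $b$ ranges over bases of length $n$ and $s$ over $S^n$.
Being a base of length $n$ is a $0$-definable condition, so $\Phi$ is $0$-definable in $\VV$.

Given $\sigma\in\Aut(\UU)$, take any $\varphi\in\Phi_{\sigma(j)}$ and let $\tau:=\varphi\sigma\theta^{-1}$, a permutation of $S$.
As $\sigma$ preserves $\GG$,
\begin{equation}
\label{lift}
\tau\Phi\sigma^{-1}=\varphi\GG=\Phi.
\end{equation}
So $\sigma\cup\tau$ preserves $R$, and is an automorphism of $\VV$ extending $\sigma$.
Hence $\VV$ is a cover.
It has one new symbol, and any member of $\Phi$ witnesses internality.
Finally, the case $\sigma=\id$ gives $\Phi\Phi^{-1}=\Phi_j\theta^{-1}\subseteq H$, so $\Phi$ is an atlas.
\end{proof}

\bigskip
\section{Functoriality}
\label{section-functorial}

\noindent
We now compare the two notions of morphism introduced in~\cite{hm}.
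That each of them gives a category will come out of the comparison.

\medskip
\subsection{Morphisms of covers and of groupoids}
Let $\VV_1,\VV_2$ be covers of $\UU$, each with one new sort, $S_1$ and $S_2$ respectively.
Write $\VV_1\cup\VV_2$ for the expansion of $\UU$ by disjoint copies of their new sorts and symbols.
Call a function $g:S_1\to S_2$ {\em admissible} if
$$\WW_g:=(\VV_1\cup\VV_2,g)$$
is a cover of both $\VV_1$ and $\VV_2$.
A {\em morphism} $\VV_1\to\VV_2$ is the theory of $\WW_g$ for an admissible $g$, and composition is induced by composition of functions.
Note that an automorphism of $\WW_g$ is a pair $(\sigma_1,\sigma_2)$ of automorphisms of $\VV_1$ and $\VV_2$ that agree on $\UU$ and satisfy $\sigma_2g=g\sigma_1$.

Let $\GG_1,\GG_2$ be $0$-definable connected groupoids.
A {\em morphism} $\GG_1\to\GG_2$ is a $0$-definable family $h$ of functions from objects of $\GG_1$ to objects of $\GG_2$, with at least one function for each pair of objects,\footnote{This requirement is tacit in~\cite{hm}, where it is used to define the functor $C$. Without it the empty family would be a morphism.} such that
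\begin{itemize}
\item[(A)] $q\,\GG_1(i_1,j_1)=\GG_2(i_2,j_2)\,p$ for all $p:O_{1i_1}\to O_{2i_2}$ and $q:O_{1j_1}\to O_{2j_2}$ in $h$;
\item[(B)] $\GG_2h\subseteq h$.
\end{itemize}
The composite of morphisms $h$ and $h'$ is the product $h'h$, and the identity of $\GG$ is the family $\GG$ itself.

With these morphisms, $\IGI$ denotes the internal generalised imaginary sorts, and $\FCG$ the $0$-definable finitely faithful connected groupoids.

\medskip
\subsection{Functions in coordinates}
For $k=1,2$, let $\VV_k$ be an internal generalised imaginary sort with atlas $\Phi_k$, and put $H_k:=\Aut(\VV_k/\UU)$ and $\GG_k:=\Phi_k^{-1}\Phi_k$.
For an arbitrary function $g:S_1\to S_2$, set
$$[g]:=\Phi_2^{-1}g\Phi_1.$$
The first step is purely algebraic.

\begin{lemma}
\label{algebra}
Let $g,g':S_1\to S_2$ be functions.
\begin{itemize}
\item[(a)] $[g]=[g']$ if and only if $g'\in H_2gH_1$. In that case $\WW_g\cong\WW_{g'}$.
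\item[(b)] $[g]$ is a morphism $\GG_1\to\GG_2$ if and only if it is $0$-definable in $\UU$ and $H_2g=gH_1$.
\item[(c)] Every morphism $h:\GG_1\to\GG_2$ is of the form $[g]$ for some $g$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By~\eqref{atlas}, $[g]$ depends only on $H_2gH_1$, and $\Phi_2[g]\Phi_1^{-1}=H_2gH_1$.
If $g'=\tau_2g\tau_1$ with $\tau_k\in H_k$, then $(\tau_1^{-1},\tau_2)$ is an isomorphism $\WW_g\to\WW_{g'}$.

(b) The family $[g]$ has a member for each pair of objects, and satisfies~(B) by~\eqref{atlas}.
For $p=\varphi_2^{-1}g\varphi_1$ and $q=\psi_2^{-1}g\psi_1$, equation~\eqref{arrows} turns~(A) into
$$\psi_2^{-1}gH_1\varphi_1=\psi_2^{-1}H_2g\varphi_1,$$
which says that $gH_1=H_2g$.

(c) Fix $q:O_{1j_1}\to O_{2j_2}$ in $h$.
For any $p:O_{1i_1}\to O_{2i_2}$ in $h$, multiplying~(A) on the left by $\GG_2$ gives $\GG_2\,q\,\GG_1(i_1,j_1)=\GG_2p$.
Take the union over $p\in h$.
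Every $i_1$ occurs, so $\GG_2q\GG_1=\GG_2h$, and this is $h$ by~(B).
Now let $g:=\psi_2q\psi_1^{-1}$, where $\psi_k$ is a chart with domain $O_{kj_k}$.
Then $[g]=\GG_2q\GG_1=h$ by~\eqref{arrows}.
\end{proof}

The second step contains the model theory.

\begin{proposition}
\label{key}
A function $g:S_1\to S_2$ is admissible if and only if $[g]$ is a morphism $\GG_1\to\GG_2$.
Moreover, $\Th(\WW_g)\mapsto[g]$ is a bijection from the morphisms $\VV_1\to\VV_2$ to the morphisms $\GG_1\to\GG_2$.
\end{proposition}

\begin{proof}
Suppose $g$ is admissible.
Then $\WW_g$ is a cover of $\UU$ in which $[g]$ is $0$-definable, so $[g]$ is $0$-definable in $\UU$ by Lemma~\ref{descent}(b).
Every element of $H_1$ extends to an automorphism of $\WW_g$, so $gH_1\subseteq H_2g$.
So does every element of $H_2$, which gives the reverse inclusion.
By Lemma~\ref{algebra}(b), $[g]$ is a morphism.

Conversely, suppose $[g]$ is a morphism.
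Transport $S_1$ and $S_2$ into $\UU$ by one chart each.
The basic relations of $\VV_1$ and $\VV_2$ become definable in $\UU$ by Fact~\ref{se}(ii), and $g$ becomes a member of $[g]$.
So $\WW_g$ is definable in $\UU$ over a small set, and is saturated.

Next, let $\sigma_k\in\Aut(\VV_k)$, for $k=1,2$, have the same restriction $\sigma$ to $\UU$.
Since $\Phi_1$, $\Phi_2$ and $[g]$ are $0$-definable,
$$[\sigma_2g\sigma_1^{-1}]=\sigma[g]\sigma^{-1}=[g].$$
By Lemma~\ref{algebra}(a) and~(b), $\sigma_2g\sigma_1^{-1}$ lies in $H_2gH_1=H_2g=gH_1$.
Write it as $\tau_2g$ and as $g\tau_1$, with $\tau_k\in H_k$.
Then $(\sigma_1,\tau_2^{-1}\sigma_2)$ and $(\tau_1\sigma_1,\sigma_2)$ are automorphisms of $\WW_g$.
As $\VV_1$ and $\VV_2$ are covers of $\UU$, every automorphism of either one belongs to such a pair $\sigma_1,\sigma_2$, and therefore extends to $\WW_g$.
So $g$ is admissible.

Finally, if $[g]$ is $0$-definable in $\UU$, then a sentence of $\Th(\WW_g)$ says that $\Phi_2^{-1}g\Phi_1$ is the family given by certain $L$-formulas.
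Hence $\WW_g\equiv\WW_{g'}$ implies $[g]=[g']$, and our map is well defined.
It is injective by Lemma~\ref{algebra}(a), and surjective by Lemma~\ref{algebra}(c) and the first assertion.
\end{proof}

Given a third pair $(\VV_3,\Phi_3)$ and admissible functions $g:S_1\to S_2$ and $g':S_2\to S_3$, we have by~\eqref{atlas}
\begin{equation}
\label{composition}
[g'][g]=\Phi_3^{-1}g'H_2g\Phi_1=\Phi_3^{-1}g'gH_1\Phi_1=[g'g],\qquad [\id_{S_1}]=\GG_1.
\end{equation}
These families are $0$-definable, and $H_3g'g=g'H_2g=g'gH_1$.
So both are morphisms by Lemma~\ref{algebra}(b), the functions $g'g$ and $\id_{S_1}$ are admissible, and $\Th(\WW_{g'g})$ depends only on $\Th(\WW_g)$ and $\Th(\WW_{g'})$.
Since every object on either side comes with an atlas, by Propositions~\ref{groupoid} and~\ref{cover}, it follows that $\IGI$ and $\FCG$ are categories.

\medskip
\subsection{The equivalence}
Choose an atlas $\Phi$ for each object $\VV$ of $\IGI$.
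Put $G(\VV):=\Phi^{-1}\Phi$, and let $G$ send the morphism represented by $g$ to $[g]$.
Likewise, choose for each object $\GG$ of $\FCG$ an internal generalised imaginary sort $C(\GG)$ and an atlas for it whose groupoid is $\GG$.
Let $C(h)$ be the unique morphism of covers that is written as $h$ in these atlases.

\begin{theorem}[Haykazyan and Moosa]
\label{main}
For any such choices, $G:\IGI\to\FCG$ and $C:\FCG\to\IGI$ are mutually quasi-inverse functors.
In particular, the two categories are equivalent.
\end{theorem}

\begin{proof}
Let $\mathbf{At}$ be the category of pairs $(\VV,\Phi)$ consisting of an internal generalised imaginary sort and an atlas, with the morphisms of $\IGI$.
Consider
$$\IGI\xleftarrow{\ P\ }\mathbf{At}\xrightarrow{\ Q\ }\FCG,$$
where $P$ forgets the atlas, $Q(\VV,\Phi)=\Phi^{-1}\Phi$, and $Q(g)=[g]$.
By~\eqref{composition}, $Q$ is a functor.
Both functors are fully faithful, $P$ by definition and $Q$ by Proposition~\ref{key}.
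Both are surjective on objects, by Propositions~\ref{groupoid} and~\ref{cover}.
Our choices are sections of $P$ and $Q$ on objects, so they extend uniquely to functors $P',Q'$ with $PP'=\id$ and $QQ'=\id$, and these are quasi-inverse to $P$ and $Q$.
By definition $G=QP'$ and $C=PQ'$.
Therefore $CG=PQ'QP'\cong PP'=\id$ and $GC=QP'PQ'\cong QQ'=\id$.
\end{proof}

\begin{remark}
\label{same}
The functors of~\cite{hm} arise from particular choices.
There, $G(\VV)$ is obtained by deleting the object $S$ from a $0$-definable connected groupoid in which the automorphism group of $S$ is $H$.
The arrows from the other objects to $S$ form an atlas, and $G(g)$ is defined to be $[g]$.
The cover $C(\GG)$ of~\cite{hm} is the structure induced on $(\UU,S)$, where $S$ is a copy of an object, by an expansion with a further sort for the new arrows $\Phi\cup\Phi^{-1}\cup\Phi\Phi^{-1}$.
The relation~\eqref{relation} is $0$-definable in that expansion.
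Conversely, the further sort and its action are $0$-interpretable in $(\UU,S,R)$, because $\Phi$ is $0$-definable there.
So this cover has the same $0$-definable sets as the one in Proposition~\ref{cover}.
Lastly, $C(h)$ is defined in~\cite{hm} by the function constructed in Lemma~\ref{algebra}(c).
\end{remark}

\bigskip
\section{Uniformity}
\label{section-uniformity}

\noindent
We finish by running the argument over a nonempty $0$-definable set $A$ in $\UU$.
The definitions are again those of~\cite{hm}.

A {\em connected groupoid relative to $A$} is a $0$-definable groupoid $\GG$ with a $0$-definable surjection $I\to A$ whose fibres $I_a$ index the connected components $\GG_a$.
A morphism is a $0$-definable family $h=\bigcup_{a\in A}h_a$ in which each $h_a$ is a morphism $\GG_{1,a}\to\GG_{2,a}$ over the parameter $a$.

A {\em $1$-analysable cover over $A$} is a cover $\VV$ with one new sort $S$ and a finitely generated language, together with a $0$-definable surjection $S\to A$ whose fibres $S_a$ are each in definable bijection with a definable set in $\UU$.
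Let $H_a$ be the group induced by $H=\Aut(\VV/\UU)$ on $S_a$.
The cover has {\em independent fibres} if $H=\prod_{a\in A}H_a$.
Morphisms are the morphisms of covers given by functions over $A$.

An {\em atlas over $A$} consists of $0$-definable surjections $O\to I\to A$ in $\UU$ and a $0$-definable family $\Phi=\bigcup_a\Phi_a$ in $\VV$, where $\Phi_a$ consists of bijections $O_i\to S_a$ with $i\in I_a$, each such $i$ occurs, and $\Phi_a\Phi_a^{-1}\subseteq H_a$.
As before, \eqref{atlas} and~\eqref{arrows} hold for $\Phi_a$ and $H_a$.

\begin{theorem}[Haykazyan and Moosa]
\label{uniform}
The category of $1$-analysable covers over $A$ with independent fibres is equivalent to the category of finitely faithful connected groupoids relative to $A$.
Quasi-inverse functors $G_A$ and $C_A$ are defined as $G$ and $C$ were, using any choices of atlases over $A$.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{main} is formal once we have Propositions~\ref{groupoid}, \ref{cover} and~\ref{key}, together with~\eqref{composition}.
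We relativise these in turn.

\smallskip
{\em From covers to groupoids.}
By compactness, one $0$-definable family of bijections witnesses the internality of all the fibres.
Call two of its members equivalent if they have the same domain, the same codomain $S_a$, and differ by an element of $H_a$.
By independence, a permutation of $S_a$ lies in $H_a$ just when its extension by the identity lies in $H$.
So the relation is $0$-definable, by finite generation.
Its classes are fixed by $H$, and Lemma~\ref{descent}(a) turns them into an atlas as before.

For any atlas, $\Phi^{-1}\Phi$ is $0$-definable in $\UU$ by Lemma~\ref{descent}(b), and is a groupoid with components $\Phi_a^{-1}\Phi_a$.
Suppose a chart $\varphi:O_i\to S_a$ is defined over $\UU$ and a finite tuple $s$ from $S$, and $\tau\in H_a$ fixes the entries of $s$ that lie in $S_a$.
The extension of $\tau$ by the identity lies in $H$ and fixes $s$, so $\tau\varphi=\varphi$.
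The preimages of those entries therefore form a base of $O_i$.

\smallskip
{\em From groupoids to covers.}
By compactness there is one $n\geq1$ such that every object has a base of length $n$.
Choose a section $\nu$ of $I\to A$ such that $(\UU,\nu)$ is saturated.
To find one, start with any section, pass to a saturated model of the theory of that expansion, and identify its $L$-reduct with $\UU$.
Take bijections $\theta_a:O_{\nu(a)}\to S_a$ onto disjoint new sets, let $S:=\bigcup_aS_a$ and $\Phi_a:=\theta_a\GG_a$, and define $R$ by~\eqref{relation}.
Then $\VV:=(\UU,S,S\to A,R)$ is definable in $(\UU,\nu)$, so it is saturated.
We have $\Phi^{-1}\Phi=\GG$, and $\Phi$ is $0$-definable from $R$ by the same formula as before.

Given $\sigma\in\Aut(\UU)$, choose for each $a$ any $\varphi_a:O_{\sigma(\nu(a))}\to S_{\sigma(a)}$ in $\Phi$, and put $\tau:=\bigcup_a\varphi_a\sigma\theta_a^{-1}$.
As in~\eqref{lift}, $\tau\Phi_a\sigma^{-1}=\Phi_{\sigma(a)}$, so $\sigma\cup\tau\in\Aut(\VV)$ and $\VV$ is a cover.
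The $\varphi_a$ were arbitrary, so the case $\sigma=\id$ gives $\prod_a\Phi_a\Phi_a^{-1}\subseteq H$.
Conversely, any $\tau\in H$ acts on $S_a$ as $(\tau\theta_a)\theta_a^{-1}\in\Phi_a\Phi_a^{-1}$.
Thus $\VV$ is a $1$-analysable cover with independent fibres, and $\Phi$ is an atlas.

\smallskip
{\em Morphisms.}
For a function $g=\bigcup_ag_a$ over $A$, put $[g]:=\bigcup_a\Phi_{2,a}^{-1}g_a\Phi_{1,a}$.
The computations of Lemma~\ref{algebra} and~\eqref{composition} apply in each fibre.
By independence, the conditions $g'\in H_2gH_1$ and $H_2g=gH_1$ hold if and only if they hold in every fibre.
So Lemma~\ref{algebra} remains true as stated, with $g_a$ chosen separately for each $a$ in part~(c).

The proof of Proposition~\ref{key} then applies unchanged, except for the saturation of $\WW_g$ when $[g]$ is a morphism.
For this we compare with a saturated model $\WW$ of $\Th(\WW_g)$, as is done in~\cite{hm}.
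Identify its $L$-reduct with $\UU$.
Its reduct to the language of $\VV_k$ is then isomorphic to $\VV_k$ over $\UU$, as noted after Fact~\ref{se}.
So $\WW\cong\WW_{g'}$ for some function $g'$ over $A$.
The theory of $\WW_g$ records the $0$-definable family $[g]$, so $[g']=[g]$.
By Lemma~\ref{algebra}(a), $\WW_g\cong\WW_{g'}$, which is saturated.
\end{proof}

The comparison in Remark~\ref{same} identifies these functors with the $G_A$ and $C_A$ of~\cite{hm}.
An arbitrary section is allowed there, but this changes nothing: if $S'$ is built from a second section, then any choice of charts $\varphi_a:O_{\nu(a)}\to S'_a$ gives an isomorphism $\bigcup_a\varphi_a\theta_a^{-1}$ over $\UU$.

Without independence, the groups $H_a$ no longer determine $H$, and an atlas no longer determines the cover.
For that setting, see the simplicial groupoids proposed in~\cite{hrushovski} and the related work of Jimenez~\cite{jimenez}.

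\bigskip

\end{document}
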